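\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[hidelinks]{hyperref}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cN{{\mathcal N}}
\def\cZ{{\mathcal Z}}
\def\Gtor{G_{\operatorname{tor}}}
\def\iffdef{\stackrel{\operatorname{def}}{\iff}}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Nat}{Nat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Definability and elementary equivalence for integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify commutative integral group rings up to elementary equivalence: if $G$ is an abelian group and $H$ is any group, then the rings $\ZZ G$ and $\ZZ H$ are elementarily equivalent if and only if $G$ and $H$ have the same weak second-order theory.
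The same classification holds among infinite periodic metabelian groups with no subgroup of index two.
The main step is a single parameter-free formula which defines $\ZZ$ in $\ZZ G$ for every infinite group $G$, abelian or not.
No formula does this when $G$ is finite and nontrivial.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{A motivating problem}
An abelian group $G$ is determined up to isomorphism by its integral group ring $\ZZ G$; see \cite{Higman, May}.
Abelian groups themselves were classified up to elementary equivalence by Szmielew \cite{Szmielew}.
We solve the elementary classification problem for their group rings, in the pure language of rings.

Earlier work on this problem restricts the groups or enlarges the language.
Kharlampovich and Myasnikov \cite{KM} treat algebras of free groups and limit groups over infinite fields, and recover the first-order theory of any left-orderable group from its group algebra.
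In those cases the algebra is a domain, and the group is its unit group modulo scalars.
Fine, Gaglione, Rosenberger and Spellman allow arbitrary groups, but use an expanded language for group rings; see the survey \cite{Fine}.
Aschenbrenner, Kh\'elif, Naziazeno and Scanlon \cite{AKNS} prove that each finitely generated commutative ring is characterized among such rings by one sentence, which settles the case of two finitely generated abelian groups.
To our knowledge the general abelian case, where there may be infinitely many minimal primes and many nontrivial units, has remained open.

Write $G\equiv_w H$ if $G$ and $H$ satisfy the same sentences of weak second-order logic, in which one may quantify over finite sequences; see Section~\ref{sec:prelim}.

\begin{theorem}[Theorem~\ref{thm:abelian}]\label{thm:main}
Let $G$ be an abelian group and let $H$ be any group. Then $\ZZ G\equiv \ZZ H$ if and only if $G\equiv_w H$.
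\end{theorem}

The condition $G\equiv_w H$ cannot be replaced by $G\equiv H$ or by $G\cong H$, even for countable groups; see Section~\ref{subsec:examples}.
Theorem~\ref{thm:main} rests on two definability results which reach beyond abelian groups, and we describe these next.

\subsection{Defining the integers}

\begin{theorem}[Theorem~\ref{thm:defZ} and Proposition~\ref{prop:finite}]\label{thm:defZ_intro}
There is a single parameter-free formula which defines $\ZZ$ in $\ZZ G$ for every infinite group $G$.
If $G$ is finite and nontrivial, then $\ZZ$ is not definable in $\ZZ G$, even with parameters.
\end{theorem}

For finitely generated abelian groups, the question of when $\ZZ$ is definable with parameters is answered by the bi-interpretability criterion of \cite{AKNS}.
For periodic abelian groups, the quotients of $\ZZ G$ by its minimal primes are rings of cyclotomic integers, possibly of infinite degree.
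Definitions of $\ZZ$ in these domains are due to Springer \cite{Springer26} and to Mazur, Rubin and Shlapentokh \cite{MRS24, MRS26}.
The second half of Theorem~\ref{thm:defZ_intro} shows that definitions in such quotients need not fit together.

Our proof has two stages.
First we define the central elements whose spectrum lies in $\ZZ$.
For this we use Springer's observation that a congruence modulo $3$ forces a unit to be fixed by complex conjugation \cite{Springer24, Springer26}, applied here to the involution of a group ring.
We combine it with the unit formula of \cite{MRS24} and with J.~Robinson's use of sums of squares as bounds \cite{JRobinson}.
Second, we separate the rational integers from the other elements with integer spectrum.
The latter have spectral idempotents with non-integral coefficients, and in an infinite group there is room to translate these idempotents apart until a denominator becomes visible.

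\subsection{Coding finite sequences}
A structure in which first-order logic is as expressive as weak second-order logic is called \emph{rich} in \cite{KMS}.
Results of this kind for polynomial rings go back to Bauval \cite{Bauval}.

\begin{theorem}[Corollary~\ref{cor:rich}]\label{thm:rich_intro}
For every weak second-order formula whose free variables are ring elements, there is a first-order formula equivalent to it in $\ZZ G$ for every infinite group $G$ which is abelian or locally finite.
\end{theorem}

We do not know whether this holds for all infinite groups.

\subsection{The construction of Whitcomb}
Whitcomb \cite{Whitcomb} solved the isomorphism problem for integral group rings of finite metabelian groups.
Theorem~\ref{thm:rich_intro} lets us carry out his construction by first-order formulas.

\begin{theorem}[Theorem~\ref{thm:metabelian}]
Let $G$ and $H$ be infinite periodic metabelian groups with no subgroup of index two. Then $\ZZ G\equiv\ZZ H$ if and only if $G\equiv_w H$.
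\end{theorem}

\subsection{AI declaration}
This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\section{Preliminaries}\label{sec:prelim}

Rings are associative with $1$, their language is $\{0,1,+,\cdot\}$, and $0\in\NN$.
Unless parameters are mentioned, \emph{definable} means definable by one parameter-free formula for all the groups under discussion.

For a structure $M$, let $\Seq(M)$ be the structure with three sorts: $M$, the semiring $\NN$, and the set of finite sequences from $M$.
It carries the length function and the relation ``$x$ is the $j$-th entry of $s$''.
As in \cite{KM}, a \emph{weak second-order formula} for $M$ is a first-order formula for $\Seq(M)$, and $M\equiv_w M'$ means $\Seq(M)\equiv\Seq(M')$.

Throughout, $G$ is a group, $R=\ZZ G$, and $C$ is the center of $R$.
We write $x=\sum x(g)g$ and $x^*=\sum x(g)g^{-1}$.
Let $\|x\|$ be the operator norm of left multiplication by $x$ on $\ell^2(G)$.
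Applying $x$ to the basis vector at the identity gives
\begin{equation}\label{eq:norm}
\sum_{g\in G} x(g)^2\leq\|x\|^2 .
\end{equation}
The next lemma is a form of the familiar principle that a congruence and a bound together force an equality; compare \cite{Denef}.

\begin{lemma}\label{lem:small}
Let $a,z\in R$ and let $N>\|a\|+\|z\|$ be an integer. If $z\in(N-a)R$, then $z=0$.
\end{lemma}
\begin{proof}
If $z=(N-a)y$, then $N\|y\|\leq\|z\|+\|a\|\|y\|$. Hence $\|y\|<1$, and $y=0$ by \eqref{eq:norm}.
\end{proof}

The closed complex span of $C$ is a commutative unital $C^*$-algebra.
The letter $\chi$ always denotes one of its characters.
By Gelfand's theorem, every $x\in C_\QQ:=C\otimes\QQ$ satisfies
$$
\chi(x^*)=\overline{\chi(x)}\qquad\text{and}\qquad \|x\|=\max_\chi|\chi(x)|.
$$
Thus identities in $C_\QQ$ can be checked on characters, and $C$ has no nonzero nilpotents. Put
$$
\cN=\{k\in C:\chi(k)\in\NN\text{ for all }\chi\},\qquad
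\cZ=\{k\in C:\chi(k)\in\ZZ\text{ for all }\chi\}.
$$
An element $k\in\cZ$ has only finitely many \emph{values} $\chi(k)$, so $\cZ=\cN-\cN$.

For ${\bf k}\in\cZ^r$ and ${\bf n}\in\ZZ^r$, Lagrange interpolation gives an element $e_{\bf n}({\bf k})\in C_\QQ$ whose value at $\chi$ is $1$ if $\chi({\bf k})={\bf n}$ and $0$ otherwise.
As ${\bf n}$ varies, these are orthogonal idempotents, almost all zero, with sum $1$.
If the values of $k$ lie in $\{0,\dots,n\}$, then each $e_j(k)$ is a rational polynomial in $k$ of degree at most $n$.

\begin{lemma}\label{lem:idempotent}
Let $k\in\cZ$. If $e_j(k)$ is a nonzero element of $R$, then $k=j$.
\end{lemma}
\begin{proof}
The element $e=e_j(k)$ satisfies $e=ee^*$, so $e(1)=\sum e(g)^2$.
As the coefficients are integers, this forces $e\in\{0,1\}$. Hence $e=1$ and $k=j$.
\end{proof}

Finally, we need two results on periodic groups. The first is Dietzmann's lemma \cite[14.5.7]{DRobinson}. The second is the group case of a theorem of Restivo and Reutenauer \cite{RR}.

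\begin{theorem}\label{thm:periodic}
Let $G$ be a periodic group.
\begin{enumerate}[(a)]
\item A finite subset of $G$ closed under conjugation generates a finite normal subgroup.
\item Let $n\geq2$. Suppose that for all $g_1,\dots,g_n\in G$ there is a permutation $\sigma\neq1$ with $g_1\cdots g_n=g_{\sigma(1)}\cdots g_{\sigma(n)}$. Then $G$ is locally finite.
\end{enumerate}
\end{theorem}

\section{Units and elements with integer values}\label{sec:units}

In this section $G$ is arbitrary.
The involution is not part of our language, so we use units to find a definable supply of self-adjoint elements.
Let $A=C[\sqrt2]\subseteq\RR G$.
This commutative ring is stable under $*$ and is interpreted in $R$ on pairs of elements of $C$. Let
$$
U=A^\times\cap(1+3A).
$$
Part (b) below is the group ring analogue of \cite[Prop.~3.1]{Springer26}.

\begin{prop}\label{prop:units}
The following are true.
\begin{enumerate}[(a)]
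\item If $v\in A$ and $vv^*=1$, then $v=\pm g$ for some $g\in G$.
\item Every $u\in U$ satisfies $u^*=u$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $v(g)=a_g+b_g\sqrt2$ with $a_g,b_g\in\ZZ$.
The identity coefficient of $vv^*$ is $\sum v(g)^2=1$, and its rational part is $\sum(a_g^2+2b_g^2)$. This proves (a).

For (b), the element $v=u^*u^{-1}$ lies in $U$ and satisfies $vv^*=1$.
So $v=\pm g$, and $v(1)\equiv1\bmod 3$ forces $v=1$.
\end{proof}

Now apply the formula of \cite[Def.~2.1]{MRS24} to the group $U$:
$$
W=\{x\in C:\forall\epsilon\in U\ \exists\delta\in U\ \exists y\in A,\ \ \delta-1=(\epsilon-1)x+(\epsilon-1)^2y\}.
$$

\begin{lemma}\label{lem:W}
The set $W$ contains $\NN$, and every $x\in W$ satisfies $x^*=x$.
\end{lemma}
\begin{proof}
For $x=n\in\NN$, take $\delta=\epsilon^n$.
Now let $x\in W$ and $m\geq1$.
Choose for $\epsilon$ a positive power of $1+\sqrt2$ with $\epsilon\equiv1\bmod 3m$, and take $\delta$ and $y$ as in the definition.
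We have $\delta^*=\delta$ by Proposition~\ref{prop:units}.
Subtract the adjoint of the defining equation and divide by the real number $\epsilon-1$ to get
$$
x-x^*=(\epsilon-1)(y^*-y)\in mA.
$$
Thus every $m$ divides the coefficients of $x-x^*$.
\end{proof}

Let $\Sigma$ be the set of sums of four squares of elements of $W$.
It contains $\NN$, and $\chi(x)\geq0$ for all $x\in\Sigma$ and all $\chi$.
For $n,N,f\in C$, define
$$
F(n,N,f)=\{y\in\Sigma: n-y\in\Sigma\ \wedge\ f\in(N-y)C\}.
$$

\begin{lemma}\label{lem:F}
For each $n\in\NN$ there are $N,f\in\NN$ such that $F(n,N,f)$ contains $0,\dots,n$, and all values of its elements lie in $\{0,\dots,n\}$.
\end{lemma}
\begin{proof}
Let $q(t)=t(t-1)\cdots(t-n)$, choose $N>n+n^{n+1}$, and put $f=q(N)$.
Clearly $0,\dots,n\in F(n,N,f)$.
If $y\in F(n,N,f)$, then $0\leq\chi(y)\leq n$ for all $\chi$, so $\|y\|\leq n$ and $\|q(y)\|\leq n^{n+1}$.
Also $q(y)\equiv q(N)\equiv0\bmod(N-y)$.
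Lemma~\ref{lem:small} gives $q(y)=0$.
\end{proof}

\begin{theorem}\label{thm:N}
The sets $\cN$ and $\cZ$ are definable in $R$.
\end{theorem}
\begin{proof}
It suffices to treat $\cN$.
We claim that $x\in C$ lies in $\cN$ if and only if some $F=F(n,N,f)$ has the following first-order property.
\begin{enumerate}
\item[$(*)$] For every $y\in F\cup\{x\}$ and every nonzero $b\in C$, there is a nonzero $c\in bC$ such that either $cy=0$, or $c(y-1)=cy'$ for some $y'\in F$.
\end{enumerate}

Suppose $x\in\cN$. Take an integer $n\geq\|x\|$ and choose $F$ by Lemma~\ref{lem:F}.
Given $y$ and $b$, there is $j\in\{0,\dots,n\}$ with $be_j(y)\neq0$.
Choose an integer $q\geq1$ with $qe_j(y)\in C$ and put $c=bqe_j(y)$.
Then $cy=jc$, so $(*)$ holds, with $y'=j-1$ when $j>0$.

Conversely, assume $(*)$. Take an integer $r\geq\|x\|$ and put $b=x(x-1)\cdots(x-r)$.
It is enough to prove $b=0$, so suppose not.
Starting from $c_0=b$ and $y_0=x$, we construct nonzero $c_j\in bC$ and $y_j\in F$ for $1\leq j\leq r+1$ with
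$$
c_j(x-j)=c_jy_j.
$$
Given $c_j$ and $y_j$ with $j\leq r$, apply $(*)$ to them to get a nonzero $c\in c_jC$.
If $cy_j=0$, then $c(x-j)=0$ and hence $cb=0$. As $c\in bC$, this gives $c^2=0$, which is impossible.
So the second alternative holds, and we set $c_{j+1}=c$ and $y_{j+1}=y'$.

Finally, choose $\chi$ with $\chi(c_{r+1})\neq0$.
Then $\chi(x)=r+1+\chi(y_{r+1})\geq r+1$, contradicting $r\geq\|x\|$.
\end{proof}

\section{Defining the integers}\label{sec:Z}

\subsection{Arithmetic at each character}
The ring $\cZ$ is usually larger than $\ZZ$. For example, it contains $1+g$ for every central $g$ of order two.
Nevertheless we can do arithmetic in it one character at a time, much as in a product of structures \cite{FV}.

\begin{lemma}\label{lem:local}
For each ring formula $\varphi({\bf k})$ there is a formula $\varphi^\sharp(c,{\bf k})$ with the following property.
For every $G$, every $c\in C$ and every tuple ${\bf k}$ from $\cZ$,
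$$
R\vDash\varphi^\sharp(c,{\bf k})\iff \ZZ\vDash\varphi(\chi({\bf k}))\text{ for all }\chi\text{ with }\chi(c)\neq0.
$$
\end{lemma}
\begin{proof}
We use induction on $\varphi$, written with $\wedge$, $\forall$ and $\neg$.
Translate a polynomial equation $p({\bf k})=0$ as $c\,p({\bf k})=0$, and translate conjunctions termwise.
Translate $\forall l\,\psi$ as $\forall l\in\cZ\ \psi^\sharp$, which is correct because $\chi(\cZ)=\ZZ$.
Translate $\neg\psi$ as
$$
\forall c'\in C\ \ (\psi^\sharp(cc',{\bf k})\to cc'=0).
$$
If $\psi(\chi({\bf k}))$ fails whenever $\chi(c)\neq0$, then $\psi^\sharp(cc',{\bf k})$ makes $cc'$ vanish at every character, so this formula holds.
If instead $\chi(c)\neq0$ and $\psi({\bf n})$ holds for ${\bf n}=\chi({\bf k})$, then the formula fails when $c'\in C$ is a positive integer multiple of $e_{\bf n}({\bf k})$.
\end{proof}

Fix a computable family of polynomials $p_{m,j}\in\ZZ[t]$, for $m,j\in\NN$, such that $p_{0,j}=t^j$ and every finite list of polynomials occurs as $p_{m,0},\dots,p_{m,n}$ for some $m$.
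For $l,k\in\cN$ and $a\in R$, define elements of $\QQ G$ by
$$
p_{l,k}(a)=\sum_{m,j}e_{(m,j)}(l,k)\,p_{m,j}(a),\qquad a^k=p_{0,k}(a)=\sum_j e_j(k)\,a^j.
$$
We recognize these elements by their remainders modulo $N-a$. The same device is used over fields in \cite[\S2.1]{KM}.

\begin{lemma}\label{lem:eval}
The relation $b=p_{l,k}(a)$, for $a,b\in R$ and $l,k\in\cN$, is definable in $R$.
\end{lemma}
\begin{proof}
The relation $M=p_{m,j}(N)$ on integers is computable, so it is defined in $\ZZ$ by a formula $\varphi(m,j,N,M)$.
We claim that $b=p_{l,k}(a)$ if and only if
$$
\exists d\in\cN\ \forall c\in C\ \forall N,M\in\cZ\ \ \bigl(\varphi^\sharp(c,l,k,N,M)\to(d+1)c(b-M)\in(N-a)R\bigr).
$$
Write $e_{m,j}=e_{(m,j)}(l,k)$.

Suppose $b=p_{l,k}(a)$, and choose $d\in\NN$ so that every $(d+1)e_{m,j}$ lies in $C$.
The premise gives $ce_{m,j}M=ce_{m,j}p_{m,j}(N)$. Since $N$ is central,
$$
(d+1)c(b-M)=\sum_{m,j}(d+1)e_{m,j}\,c\,\bigl(p_{m,j}(a)-p_{m,j}(N)\bigr)\in(N-a)R.
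$$

Conversely, suppose the formula holds with witness $d$.
Fix $(m,j)$ and let $c\in C$ be a positive integer multiple of $e_{m,j}$.
The premise holds for every $N\in\NN$ with $M=p_{m,j}(N)$.
Hence $(d+1)c(b-p_{m,j}(a))$ lies in $(N-a)R$ for every $N\in\NN$, and so it is zero by Lemma~\ref{lem:small}.
The element $d+1$ has the inverse $\sum_{i\geq0} e_i(d)/(i+1)$ in $C_\QQ$.
Therefore $e_{m,j}b=e_{m,j}p_{m,j}(a)$, and we sum over $(m,j)$.
\end{proof}

\subsection{Separating the rational integers}
If $l$ and $k$ lie in $\NN$, then $p_{l,k}(a)$ has integer coefficients.
We now prove two converses, which between them cover all infinite groups.

\begin{prop}\label{prop:not_lf}
Suppose that $G$ is not locally finite. If $k\in\cN$ and $a^k\in R$ for all $a\in R$, then $k\in\NN$.
\end{prop}
\begin{proof}
Let $n$ be the largest value of $k$. We may assume $n\geq1$.
By Lemma~\ref{lem:idempotent}, it suffices to show that $e=e_n(k)$ lies in $R$.
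Let $S$ be the union of the supports of the $e_j(k)$. It is finite and closed under conjugation.

If $G$ has an element of infinite order, then a large power $g$ of it satisfies $g^i\notin S^{-1}S$ for all $i\neq0$.
The terms of $g^k=\sum e_j(k)g^j\in R$ then have disjoint supports. So $eg^n\in R$, and hence $e\in R$.

Otherwise $G$ is periodic, and $S$ generates a finite normal subgroup $K$ by Theorem~\ref{thm:periodic}(a).
The group $G/K$ is not locally finite.
Hence there are $g_1,\dots,g_n\in G$ such that $g_{\sigma(1)}\cdots g_{\sigma(n)}\notin Kg_1\cdots g_n$ for every permutation $\sigma\neq1$.
This is Theorem~\ref{thm:periodic}(b) if $n\geq2$, and is vacuous if $n=1$.

For $I\subseteq\{1,\dots,n\}$, put $a_I=\sum_{i\in I}g_i$.
By inclusion and exclusion, $\sum_I(-1)^{n-|I|}a_I^j$ is the sum of those products $g_{i_1}\cdots g_{i_j}$ in which all $n$ indices occur.
It vanishes for $j<n$, and so
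$$
\sum_I(-1)^{n-|I|}a_I^k=e\sum_\sigma g_{\sigma(1)}\cdots g_{\sigma(n)}.
$$
The left side lies in $R$. The part of the right side supported on $Kg_1\cdots g_n$ is $eg_1\cdots g_n$. Thus $e\in R$.
\end{proof}

Powers need not suffice when $G$ is locally finite, so there we use other polynomials.

\begin{prop}\label{prop:lf}
Suppose that $G$ is infinite and locally finite, and let $n\in\NN$.
There are $a\in R$ and integers $m\geq0$ and $q\geq1$ such that, for every $k\in\cN$ with values at most $n$,
$$
p_{m,k}(a)\in qR\iff k\in\NN.
$$
\end{prop}
\begin{proof}
First, $G$ has arbitrarily large finite abelian subgroups.
Indeed, suppose a finite group has no abelian subgroup of order greater than $D$. Then its prime divisors are at most $D$.
Its Sylow subgroups have order at most $D\cdot D!$, because a maximal abelian normal subgroup of a finite $p$-group is its own centralizer.
So its order is bounded in terms of $D$.

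Put $B=(n^2+1)^n$ and $s=2B^2+1$, and choose a finite abelian subgroup $H$ with $|H|>((n+1)s)^3$.
Build a set $Y\subseteq H$ of size $(n+1)s$ one element at a time, choosing each new element $y$ outside $Y'Y'^{-1}Y'$, where $Y'$ is the set built so far.
The new quotients $yg^{-1}$ and $gy^{-1}$, for $g\in Y'$, then lie outside $Y'Y'^{-1}$, and neither of these two lists has repetitions.
Hence each $h\neq1$ has at most two representations $h=gg'^{-1}$ with $g,g'\in Y$.

Split $Y$ into sets $Y_0,\dots,Y_n$ of size $s$, and let $b_j$ be the sum of the elements of $Y_j$.
Choose $a\in\ZZ H$ on which the characters of $H$ take distinct values, so that $\QQ[a]=\QQ H$.
There are then $q$ and $m$ with $p_{m,j}(a)=qb_j$ for $0\leq j\leq n$. Thus
$$
p_{m,k}(a)=q\sum_{j=0}^n e_j(k)b_j,
$$
which lies in $qR$ if $k\in\NN$.

Conversely, suppose $\sum e_j(k)b_j\in R$.
By \eqref{eq:norm}, the support of $k$ has at most $n^2$ elements.
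Let $S$ be the set of products of $n$ elements of $\supp(k)\cup\{1\}$.
Then $|S|\leq B$, and $S$ contains the support of every $e_j(k)$.
If $Sg$ meets $Sg'$ for distinct $g,g'\in Y$, then $gg'^{-1}\in S^{-1}S$. This happens for at most $2B^2<s$ elements $g$.
Choose $j$ with $e_j(k)\neq0$, and choose $g\in Y_j$ for which it does not happen.
The part of $\sum_i e_i(k)b_i$ supported on $Sg$ is $e_j(k)g$.
So $e_j(k)\in R$, and Lemma~\ref{lem:idempotent} gives $k=j$.
\end{proof}

\subsection{Definability of the integers in general}
We finish with a descent through finite sets, in the manner of R.~M.~Robinson \cite{RRobinson} and J.~Robinson \cite{JRobinson}.
Its advantage is that the good parameters need only exist. The formula does not have to recognize them.

\begin{theorem}\label{thm:defZ}
There are parameter-free formulas which define $\NN$ and $\ZZ$ in $\ZZ G$ for every infinite group $G$.
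\end{theorem}
\begin{proof}
For $n,l,q\in\cN$ and $a\in R$, let
$$
J=\{k\in\cN:\ n-k\in\cN,\ \ p_{l,k}(a)\in qR,\ \text{ and }\ y^k\in R\text{ for all }y\in R\}.
$$
These sets form a definable family by Theorem~\ref{thm:N} and Lemma~\ref{lem:eval}. Define
$$
\Nat(x)\iffdef\exists n,l,q\in\cN\ \exists a\ \ \bigl(x\in J\ \wedge\ \forall k\in J\ (k\neq0\to k-1\in J)\bigr).
$$
If $\Nat(x)$ holds and $x\notin\NN$, then $x-j\in J\subseteq\cN$ for all $j\in\NN$. This is absurd, since $\chi(x)-j$ is eventually negative.

Conversely, let $n\in\NN$.
If $G$ is not locally finite, take $l=0$ and $a=q=1$, and apply Proposition~\ref{prop:not_lf}.
Otherwise take $a$, $l=m$ and $q$ from Proposition~\ref{prop:lf}.
In both cases $J=\{0,\dots,n\}$, so $\Nat(n)$ holds.
Finally, $\ZZ=\NN-\NN$.
\end{proof}

\begin{prop}\label{prop:finite}
If $G$ is finite and nontrivial, then $\ZZ$ is not definable in $\ZZ G$ with parameters.
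\end{prop}
\begin{proof}
Let $e=|G|^{-1}\sum g$ and $R'=Re\times R(1-e)$.
Then $|G|R'\subseteq R\subseteq R'$. So $R$ is a finite union of cosets of $|G|R'$, and is definable with parameters in $R'$.
If $\ZZ$ were definable with parameters in $R$, the same would hold in $R'$.
By the Feferman--Vaught theorem \cite{FV}, a definable subset of a product of two rings is a finite union of sets $D_1\times D_2$.
Both projections are injective on $\ZZ$, so each such set contained in $\ZZ$ has at most one element. This is a contradiction.
\end{proof}

\section{Coding finite sequences}\label{sec:coding}

Let $G$ be infinite, so that our formulas may refer to $\NN$, to $\ZZ$, and to computable relations on them.
We say that a formula $\beta(x,j;{\bf z})$ \emph{codes sequences} in $R$ if for all $x_0,\dots,x_n\in R$ there is a tuple ${\bf z}$ such that
$$
\beta(x,j;{\bf z})\iff x=x_j\qquad(x\in R,\ 0\leq j\leq n).
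$$

\subsection{Locally finite groups}

\begin{prop}\label{prop:code_lf}
One formula codes sequences in $\ZZ G$ for all infinite locally finite $G$.
\end{prop}
\begin{proof}
Fix a computable family $P_{m,j}\in\ZZ[t,t']$ in which every finite list of polynomials occurs as $P_{m,0},\dots,P_{m,n}$.
Let $\beta(x,j;a,b,q,m)$ say that $j,m\in\NN$ and
$$
qx-P_{m,j}(N,N')\,b\in(N-a)R+R(N'-a)\quad\text{for all }N,N'\in\ZZ.
$$
Given $x_0,\dots,x_n$, choose a finite subgroup $H$ containing their supports, and view $\CC H$ as an algebra of block diagonal matrices, with one block for each irreducible representation.
Consider the pairs $(a,b)\in(\CC H)^2$ such that $a$ has distinct eigenvalues and the products $a^iba^{i'}$, for $0\leq i,i'<|H|$, span $\CC H$.
They form a Zariski open set.
It is nonempty: take $a$ diagonal with distinct entries, and let every entry in every block of $b$ be $1$.
So it contains a pair with $a,b\in\ZZ H$.
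The products then span $\QQ H$, and the minimal polynomial $f\in\ZZ[t]$ of $a$ is monic with no repeated roots.

Choose an integer $q\geq1$ such that each $qx_j$ is an integer combination $\sum c_{j,i,i'}\,a^iba^{i'}$.
Choose $m$ with $P_{m,j}=\sum c_{j,i,i'}\,t^it'^{i'}$ for $j\leq n$. The identity
$$
a^iba^{i'}-N^iN'^{i'}b=(a^i-N^i)ba^{i'}+N^ib(a^{i'}-N'^{i'})
$$
shows that $\beta(x_j,j;a,b,q,m)$ holds.

Suppose that $\beta(x,j;a,b,q,m)$ holds as well. Then $z=q(x-x_j)$ lies in $(N-a)R+R(N'-a)$ for all $N,N'\in\ZZ$.
There are infinitely many primes $\ell$ modulo which $f$ splits into distinct linear factors.
For such a prime, $R/\ell R$ contains idempotents $\eta_\lambda$, indexed by the roots $\lambda$ of $f$ modulo $\ell$, with $\sum\eta_\lambda=1$ and $\eta_\lambda a=a\eta_\lambda=\lambda\eta_\lambda$.
Taking $N\equiv\lambda$ and $N'\equiv\lambda'$ gives $\eta_\lambda z\eta_{\lambda'}=0$ in $R/\ell R$.
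Summing, we find $z\in\ell R$. Hence $z=0$ and $x=x_j$.
\end{proof}

\subsection{Abelian groups with an element of infinite order}
Here we adapt G\"odel's use of the Chinese Remainder Theorem.
That method recovers ideals, so we also need a way to single out their generators.
Write $\Gtor$ for the torsion subgroup of an abelian group $G$.

\begin{lemma}\label{lem:selfadjoint}
Let $G$ be abelian and let $u\in R^\times$.
\begin{enumerate}[(a)]
\item If $u^*=u$, then $u\in\ZZ\Gtor$.
\item If $\tau\in G$ has infinite order and $u\equiv1\bmod 3(\tau-1)$, then $u=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), pass to the subgroup generated by the supports of $u$ and $u^{-1}$, so that $G=T\times\ZZ^r$ with $T$ finite.
Each character of $T$ maps $u$ to a unit of $\CC[\ZZ^r]$, that is, to a monomial.
This monomial is constant because $u^*=u$.
The characters of $T$ separate the elements of $\ZZ T$, so $u\in\ZZ T$.

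For (b), Proposition~\ref{prop:units}(b) and part (a) give $u\in\ZZ\Gtor$.
The map $R\to\ZZ[G/\langle\tau\rangle]$ sends $u$ to $1$ and is injective on $\ZZ\Gtor$.
\end{proof}

\begin{prop}\label{prop:code_ab}
One formula codes sequences in $\ZZ G$ for all abelian $G$ which are not periodic.
\end{prop}
\begin{proof}
For $f,z\in R$ and $j\in\NN$, consider the definable ideal
$$
I_j=\bigcap_{i\in\NN,\ i<j}\bigl(fR+(z-i)R\bigr),
$$
with $I_0=R$. Let $\beta(x,j;f,z,w)$ say that there are $h,h'\in1+wR$ with
$$
hR=I_j,\qquad h'R=I_{j+1},\qquad h'=h(1+whx).
$$
Given $x_0,\dots,x_n$, choose $\tau\in G$ of infinite order and define
$$
w=3\,n!\,(\tau-1),\qquad f_0=1,\qquad y_j=1+wf_jx_j,\qquad f_{j+1}=f_jy_j,\qquad f=f_{n+1}.
$$
The element $w$ is not a zero divisor, since no finite nonempty subset of $G$ is invariant under $\tau$.
Neither is any element of $1+3R$, since anything it annihilates lies in $\bigcap_i3^iR=0$.
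This applies to each $f_j$.

We have $y_j\equiv1\bmod y_i$ for $i<j$, so $R/fR\cong\prod_j R/y_jR$.
Choose $z$ with $z\equiv j\bmod y_j$ for all $j\leq n$.
For distinct $i,j\leq n$, the integer $j-i$ divides $w$, so it is a unit modulo $y_j$.
Thus $fR+(z-i)R=y_iR$ for $i\leq n$, and $I_j=f_jR$ for $j\leq n+1$.

Any generator of $I_j$ is $uf_j$ for a unit $u$.
If it lies in $1+wR$, then so does $u$, and $u=1$ by Lemma~\ref{lem:selfadjoint}(b).
Therefore $\beta(x,j;f,z,w)$ says exactly that $f_{j+1}=f_j(1+wf_jx)$.
This is equivalent to $wf_j^2(x-x_j)=0$, and hence to $x=x_j$.
\end{proof}

\begin{corollary}\label{cor:rich}
There is a single parameter-free interpretation of $\Seq(R)$ in $R$, equal to the identity on the sort $R$, for all infinite groups $G$ which are abelian or locally finite.
In particular, Theorem~\ref{thm:rich_intro} holds.
\end{corollary}
\begin{proof}
Periodic abelian groups are locally finite.
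So Propositions~\ref{prop:code_lf} and \ref{prop:code_ab} give one formula $\beta$ which codes sequences for all these groups, with an extra coordinate of ${\bf z}$ selecting between the two formulas.
Call $(n,{\bf z})$ a code if $n\in\NN$ and, for each $j\in\NN$ with $j<n$, exactly one $x$ satisfies $\beta(x,j;{\bf z})$.
Each code represents a sequence of length $n$, and each finite sequence has a code.
The set of codes, their lengths and entries, and the relation of representing the same sequence are all definable.
\end{proof}

\section{Recovering the group}\label{sec:group}

By Corollary~\ref{cor:rich}, our formulas may now use finite sums and products of unbounded length.
We first record the easy direction of the classification.

\begin{lemma}\label{lem:easy}
For any groups $G$ and $H$, if $G\equiv_wH$ then $\ZZ G\equiv\ZZ H$.
\end{lemma}
\begin{proof}
Represent $\sum g_i-\sum h_i$ by the pair of sequences $((g_i),(h_i))$.
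Two pairs $(s,t)$ and $(s',t')$ represent the same element exactly when the concatenation $st'$ is a rearrangement of $s't$.
Addition is given by concatenation, and multiplication by listing pairwise products.
Since finite permutations are coded in $\NN$, this interprets $\ZZ G$ in $\Seq(G)$, uniformly in $G$.
\end{proof}

\subsection{Abelian groups}
Let $G$ be abelian, and let $\mu$ be the group of units of finite order in $R$.
Each $u\in\mu$ has $|\chi(u)|=1$ for all $\chi$, so $uu^*=1$.
Proposition~\ref{prop:units}(a) therefore gives Higman's equality \cite{Higman}
\begin{equation}\label{eq:higman}
\mu=\pm\Gtor.
\end{equation}
Neither $G$ nor the augmentation ideal need be invariant under the automorphisms of $R$, so we recover $G$ as a quotient of $R^\times$.
Let $V$ be the set of units $u$ for which there are $m_1,\dots,m_r\in\mu$ with
\begin{equation}\label{eq:V}
u=\sum_i m_i=\sum_i m_i^{-1}\qquad\text{and}\qquad\prod_{i:\ m_i^2=1}m_i=\pm1.
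\end{equation}
The splitting below is classical; compare \cite{CSW}. What we need is that \eqref{eq:V} refers only to the ring structure.

\begin{prop}\label{prop:V}
The set $V$ is a subgroup of $R^\times$, and $R^\times/V\cong G$.
\end{prop}
\begin{proof}
Let $\varepsilon(x)=\sum x(g)$ and $\theta(x)=\prod g^{x(g)}$.
Then $\theta(xy)=\theta(x)^{\varepsilon(y)}\theta(y)^{\varepsilon(x)}$.
As $\varepsilon(u)=\pm1$ for units, $\rho(u)=\theta(u)^{\varepsilon(u)}$ defines a homomorphism $R^\times\to G$.
It is the identity on $G$, and $\rho(u^*)=\rho(u)^{-1}$.
We show that $\ker\rho=V$.

Let $u\in\ker\rho$ and $v=u^*u^{-1}$.
Then $vv^*=1$ and $\varepsilon(v)=1$, so $v\in G$ by Proposition~\ref{prop:units}(a). Hence $v=\rho(v)=1$.
By Lemma~\ref{lem:selfadjoint}(a), $u$ is a self-adjoint element of $\ZZ\Gtor$.
By \eqref{eq:higman} and \eqref{eq:V}, so is every element of $V$.

Now let $u$ be any self-adjoint unit in $\ZZ\Gtor$, and write it in any way as $u=\sum m_i$ with $m_i=\pm g_i$ and $g_i\in\Gtor$.
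Then $u=u^*=\sum m_i^{-1}$.
The contributions of $g$ and $g^{-1}$ to $\theta(u)$ cancel unless $g^2=1$. Thus
$$
\theta(u)=\prod_{g^2=1}g^{u(g)}=\prod_{i:\ m_i^2=1}g_i.
$$
So $\rho(u)=1$ if and only if the second condition in \eqref{eq:V} holds.
\end{proof}

\begin{theorem}\label{thm:abelian}
A single parameter-free interpretation yields $\Seq(G)$ from $\ZZ G$ for every infinite abelian group $G$.
For any abelian $G$ and any group $H$, we have $\ZZ G\equiv\ZZ H$ if and only if $G\equiv_wH$.
\end{theorem}
\begin{proof}
For infinite $G$, the sets $\mu$ and $V$ are definable by Corollary~\ref{cor:rich}.
By Proposition~\ref{prop:V}, units and finite sequences of units, taken entrywise modulo $V$, give the required interpretation.

In view of Lemma~\ref{lem:easy}, it remains to deduce $G\equiv_wH$ from $\ZZ G\equiv\ZZ H$.
The ring $\ZZ H$ is commutative, so $H$ is abelian.
If both groups are infinite, we apply the interpretation.
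If one is finite, then counting residue classes modulo $2$ gives $|G|=|H|$.
By \eqref{eq:higman}, the equation $x^n=1$ has $\gcd(2,n)$ times as many solutions in $\ZZ G$ as in $G$.
These numbers determine a finite abelian group, so $G\cong H$.
\end{proof}

\subsection{Metabelian groups}
Write $G'$ and $G''$ for the first and second derived subgroups.
The algebra in the next proof is Whitcomb's \cite{Whitcomb}.

\begin{theorem}\label{thm:metabelian}
A single parameter-free interpretation yields $\Seq(G/G'')$ from $\ZZ G$ for every infinite locally finite group $G$ with no subgroup of index two.
Consequently, two infinite periodic metabelian groups $G$ and $H$ with no subgroup of index two satisfy $\ZZ G\equiv\ZZ H$ if and only if $G\equiv_wH$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:rich}, the two-sided ideal generated by a definable set is definable.
Let $\Delta$ be generated by all $xy-yx$, so that $R/\Delta=\ZZ[G/G']$.
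The group $G/G'$ is periodic and all its elements are squares.
By \eqref{eq:higman}, it is the set of squares of units of finite order in $R/\Delta$.
Hence its preimage $\Gamma=G+\Delta$ is definable.
So is the augmentation ideal $I$, which is generated by $\Gamma-1$, and so is $I\Delta$.

Let $I'$ be the augmentation ideal of $\ZZ G'$.
Since $R$ is free over $\ZZ G'$, we have $\Delta=RI'\cong R\otimes_{\ZZ G'}I'$. Thus
$$
\Delta/I\Delta\cong I'/I'^2\cong G'/G'',
$$
with $a-1$ corresponding to $aG''$.
Every element of $\Gamma$ is therefore congruent modulo $I\Delta$ to some $g+(a-1)$ with $g\in G$ and $a\in G'$, and this is congruent to $g+g(a-1)=ga$.
So $\Gamma$ and $G$ have the same image in $R/I\Delta$.
If $g-1\in I\Delta\subseteq\Delta$, then $g\in G'$, and the displayed isomorphism shows that $g-1\in I\Delta$ exactly when $g\in G''$.
Hence the image of $\Gamma$, under multiplication, is isomorphic to $G/G''$.
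Corollary~\ref{cor:rich} supplies its finite sequences.

The last assertion follows from Lemma~\ref{lem:easy}, because periodic metabelian groups are locally finite.
\end{proof}

\subsection{Examples}\label{subsec:examples}
Periodicity and finite torsion-free rank can be expressed in weak second-order logic.
For instance, the additive groups $\QQ$ and $\QQ^2$ are elementarily equivalent, but their integral group rings are not.
For some groups the theory of the ring determines the group among countable groups.

\begin{corollary}
Let $G$ be a countable direct sum of finite cyclic groups, and let $H$ be any countable group. If $\ZZ G\equiv\ZZ H$, then $G\cong H$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:abelian}, $H$ is periodic and abelian, and only its identity is an $n$-th power for every $n\geq1$.
Pr\"ufer's theorem says that a countable abelian $p$-group without nontrivial elements of infinite height is a direct sum of cyclic groups.
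So $H$ is a direct sum of cyclic groups of prime-power order.
The number of summands of each order, taken in $\NN\cup\{\infty\}$, is a first-order invariant \cite{Szmielew}.
\end{proof}

\begin{remark}
No such rigidity holds for subgroups of $\QQ$.
For a set $E$ of primes, let $G_E$ be generated by $1$ and all $1/p$ with $p\in E$.
Then $G_E\cong G_{E'}$ if and only if $E$ and $E'$ differ by a finite set.
For each sentence, the set of $E$ for which it holds in $\ZZ G_E$ is Borel and invariant under finite changes.
It therefore has measure $0$ or $1$ for the coin-tossing measure.
Hence almost all the rings $\ZZ G_E$ have the same theory, although they come from continuum many non-isomorphic groups.
\end{remark}

\end{document}
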